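# Gaiotto Vectors for the Quantum Langlands Kernel and Instantons with Two Crossing Defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an Alday–Gaiotto–Tachikawa correspondence for pure $\mathcal N=2$ $U(N)$ gauge theory on $\mathbb C^2$, or on the cone $\mathbb C^2/\mathbb Z_p$, with a full monodromy defect on each coordinate axis. The dual vertex superalgebra is the Creutzig–Gaiotto kernel of quantum geometric Langlands duality, which extends two affine $\mathfrak{gl}_N$ algebras whose shifted levels satisfy $1/\kappa_1+1/\kappa_2=p$. We construct highest weight modules of this algebra, compute their contravariant forms, and show that each has a unique Gaiotto vector. Its norm equals the Nekrasov partition function in every sector where the defects cross transversally, for all $N\ge2$ and $p\ge1$. For $U(2)$ on $\mathbb C^2/(\mathbb Z_2\times\mathbb Z_2)$, the algebra is affine $D(2,1;\alpha)$ at level one times a free boson.

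## 1. Introduction

### 1.1 Backgrounds

The Alday–Gaiotto–Tachikawa (AGT) correspondence [AGT] attaches a vertex algebra to a four-dimensional gauge theory on a given background. For pure gauge theory it takes the form proposed by Gaiotto [G],
$$Z_{\rm Nek}=\langle G,G\rangle, \tag{1.1}$$
where the Gaiotto vector $G$ is a Whittaker vector in a highest weight module. For $U(N)$ on $\mathbb C^2$ the algebra is the principal $\mathcal W$-algebra, and (1.1) is a theorem [SV, MO].

Other backgrounds are obtained by dividing $\mathbb C^2$ by a finite subgroup of $(\mathbb C^*)^2$. Two families are well studied. If $\mathbb Z_N$ acts on one coordinate, the theory has a monodromy defect along an axis [AT, KT]. For a full defect the algebra is affine $\mathfrak{gl}_N$, and (1.1) is due to Braverman [Br]. For $\mathbb Z_p\subset SL_2$, the proposal of [BF, I] is a coset algebra, which for $U(2)$ and $p=2$ is the $\mathcal N=1$ super Virasoro algebra. Osuga [O] obtained its Gaiotto vectors from super Airy structures, and suggested looking for higher rank superalgebras dual to orbifold $U(N)$ theories. That suggestion is our starting point.

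The basic case outside these two families is $\mathbb Z_N\times\mathbb Z_N$, which describes two crossing monodromy defects. Crossing defects have a two-dimensional description when at least one is of vortex type [GLPP, JLN]. Instanton sums with two monodromy defects appear in [MR], and a quantum toroidal algebra attached to $\mathbb Z_2\times\mathbb Z_2$ is studied in [NW]. We know of no earlier identification of a vertex algebra for which (1.1) holds in this case.

The algebra that we find comes from S-duality. Creutzig and Gaiotto [CG] predicted simple vertex superalgebras whose $GL_N$ version is
$$\mathcal A=\bigoplus_{\mu}\mathbb V_{\kappa_1}(\mu)\otimes\mathbb V_{\kappa_2}(\mu),\qquad \frac1{\kappa_1}+\frac1{\kappa_2}=p. \tag{1.2}$$
Here $\mu$ runs over the dominant weights of $GL_N$, and $\mathbb V_\kappa(\mu)$ is the Weyl module of level $\kappa-N$. They are called kernel algebras because their conformal blocks are expected to give kernels for the quantum geometric Langlands correspondence. Moriwaki [Mo] proved the existence conjecture in type A using quantum groups.

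### 1.2 Goal of This Paper

Let $N\ge2$, $p\ge1$ and
$$\Gamma=\{(\gamma_1,\gamma_2)\in(\mathbb C^*)^2:\ \gamma_1^N=\gamma_2^N,\ \gamma_1^{pN}=1\}.$$
This group contains $\mathbb Z_N\times\mathbb Z_N$, and the quotient $\mathbb Z_p$ acts on $(x_1^N,x_2^N)$ by scalars. For $p=2$ the underlying space is the orbifold $\mathbb C^2/\mathbb Z_2$ of [BF, I, O]. For $p\ge3$ it is not Calabi–Yau.

**Theorem.** *Consider pure $U(N)$ theory on $\mathbb C^2/\Gamma$ with generic equivariant parameters, and with any holonomy at infinity for which both defects are full. Put*
$$\kappa_1=\frac{\epsilon_2-\epsilon_1}{p\,\epsilon_2},\qquad \kappa_2=\frac{\epsilon_1-\epsilon_2}{p\,\epsilon_1}.$$
*The holonomy and the Coulomb parameters determine an irreducible module of the kernel algebra (1.2), with a contravariant form. This module has a Gaiotto vector, unique up to scale. The norms of its homogeneous components are, up to explicit roots of unity, the coefficients of the Nekrasov partition function in the transverse sectors.*

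The precise statements are Definition 2.1, Propositions 3.2 and 4.2, and Theorem 4.4. We do not treat non-transverse sectors, matter fields, or the defect-free conjecture of [BF, I].

The proof compares $\mathbb C^2$ with its blowup, where the two defects separate. This method is due to Nakajima and Yoshioka [NY1]; blowup equations with one defect were proposed in [JN]. Blowup factors were interpreted as norms of highest weight vectors, for rank two and at most one defect, in [BBFLT, BFL, BFT]. See also [FG] for the general gluing picture. The main new step is to describe the generators of $\mathcal A$ by rational functions attached to periodic sets of lattice points. Locality, the Whittaker property and the norm formula then follow from the residue theorem, uniformly in $N$ and $p$. The identities involved are of the same kind as the hypergeometric duality relations of [BJ].

### 1.3 Organisation

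Section 2 defines the partition function and proves a blowup equation for it. Section 3 constructs the modules and identifies the algebra. Section 4 constructs the Gaiotto vector and proves the main theorem. Section 5 lists open problems, and Appendix A contains the proof of locality.

## 2. Instantons with Two Crossing Defects

### 2.1 Nekrasov Partition Function

Let $q_1,q_2$ be the characters of the coordinates $x_1,x_2$. We call the character $q_1^sq_2^t$ of $\Gamma$ the *colour*
$$(s,t)\in\mathbb Z^2/\big(\mathbb Z(N,-N)+\mathbb Z(0,pN)\big).$$
It has *column* $s\bmod N$, *row* $t\bmod N$ and *height* $s+t\bmod pN$. We identify a set of colours with its sum in the representation ring $R(\Gamma)$. Each column $\mathrm{col}_s$ and each row $\mathrm{row}_t$ has $pN$ elements.

A *state* is a set of colours with exactly one in each row and each column. These are the holonomies for which both defects are full. The $N$ colours of height $k$ form a state $\mathbf z_k$. We fix a state $\{w_1,\dots,w_N\}$ as the holonomy at infinity.

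Let $\mathbb T$ be the torus with basic characters $q_1,q_2,e_1,\dots,e_N$, of weights $\epsilon_1,\epsilon_2,a_1,\dots,a_N$. Embed $\Gamma$ in $\mathbb T$ so that $e_\alpha$ restricts to $w_\alpha$. Put $W=\sum e_\alpha$ and $\Pi=(1-q_1)(1-q_2)$. For a character $V$ define
$$S(V)=W-\Pi V,\qquad T(V)=WV^*+q_1q_2W^*V-\Pi VV^*=\frac{WW^*-S(V)S(V)^*}{\Pi^*}. \tag{2.1}$$
Expanding gives
$$T(V+U)-T(V)=U^*S(V)+q_1q_2U\,S(V+U)^*=U^*S(V+U)+q_1q_2U\,S(V)^*. \tag{2.2}$$

For an $N$-tuple $\lambda$ of Young diagrams let $V_\lambda=\sum_\alpha\sum_{(i,j)\in\lambda^\alpha}e_\alpha q_1^iq_2^j$, where $i,j\ge0$. The Nekrasov partition function has coefficients
$$Z(v)=\sum_{V_\lambda|_\Gamma=v}\frac1{\mathrm{Eu}\big(T(V_\lambda)^\Gamma\big)},\qquad v\in R(\Gamma), \tag{2.3}$$
where $\mathrm{Eu}$ is the product of the weights. This is the equivariant volume of the moduli space $M(v)$ of $\Gamma$-equivariant framed torsion-free sheaves $\mathcal E$ on $\mathbb P^2$ with $H^1(\mathcal E(-\ell_\infty))=v$. The space $M(v)$ is smooth of dimension $D(v)=\dim T(v)^\Gamma$, and $S(v)$ is the class of the derived fibre of $\mathcal E$ at the origin. We write $|v|=\dim v$.

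The row and column sums of $S(v)$ are those of $W$. So $S(v)$ is a state whenever $M(v)$ contains a vector bundle.

**Definition 2.1.** The class $v$ is *transverse* if $S(v)=\mathbf z_k$ for some $k$.

For a vector bundle, this says that the scalar matrices in $\Gamma$ act on the fibre at the origin by scalars. For $p=1$ it says that the flags defined by the two defects are in general position there, after a cyclic relabelling of one of them.

We also need the partition function with one defect. Denote by $Z^L(d;A,\epsilon_n,\epsilon_t)$ the sum (2.3) for the group $\mathbb Z_N$, where the two coordinates have weights $\epsilon_n,\epsilon_t$ and colours $1,0$. The framing has one character of each colour $s\in\mathbb Z/N$, of weight $A_s$, and $d_s$ counts the boxes of colour $s$.

### 2.2 Lifts of a State

From now on $\epsilon_1,\epsilon_2,a_1,\dots,a_N$ are complex numbers, linearly independent over $\mathbb Q$. Since $Z(v)$ is homogeneous, we rescale them so that $N(\epsilon_1-\epsilon_2)=1$. Then
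$$h_1:=1/\kappa_1=-pN\epsilon_2,\qquad h_2:=1/\kappa_2=pN\epsilon_1$$
are irrational, and $h_1+h_2=p$.

For a point $P=(s,t)\in\mathbb Z^2$ of colour $w_\alpha$, put $y_P=a_\alpha-s\epsilon_1-t\epsilon_2$. These numbers are distinct, and
$$y_{P+(N,-N)}=y_P-1,\qquad y_{P+(0,pN)}=y_P+h_1,\qquad y_{P+(pN,0)}=y_P-h_2. \tag{2.4}$$
A *line* is a set $A=P+\mathbb Z(N,-N)$ with $P$ of some colour $w_\alpha$. We write $A^\pm=A\pm(0,pN)=A\pm(pN,0)$.

A *lift* is a union $X=X_1\cup\dots\cup X_N$ of lines, with $X_\alpha$ of colour $w_\alpha$. It has exactly one point with any given first coordinate, and exactly one with any given second coordinate. The lift $X\pm\alpha$ has $X_\alpha$ replaced by $X_\alpha^\pm$, and $X^+$ has all its lines raised.

Let $\delta_\alpha$ be the value of $s+t$ on $X_\alpha$, and put
$$k(X)=\frac1N\sum_\alpha\delta_\alpha\in\mathbb Z,\qquad n_\alpha=k(X)-\delta_\alpha .$$
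The values of $k(X)$ form a coset $K$ of $p\mathbb Z$.

We write $P\le Q$ or $P<Q$ when the inequality holds in both coordinates. For a union of lines $A$ and $Q=(s,t)\in\mathbb Z^2$, define the rational function
$$R^A_Q(y)=\frac{\prod_{P\in A,\,P<Q}(y-y_P)}{\prod_{P\in A,\,P\ge Q}(y-y_P)}. \tag{2.5}$$
It obeys the following *step rule*. Replacing $Q$ by $Q+(1,0)$ multiplies $R^A_Q$ by $y-y_P$ for each $P\in A$ with first coordinate $s$. The same holds for $Q+(0,1)$ and the second coordinate.

For the line through $(s_0,t_0)$, the degree of $R_Q$ is $\lceil(s-s_0)/N\rceil+\lceil(t-t_0)/N\rceil-1$. Hence, for a line $A$ and a lift $X$,
$$\deg R^{A^+}_Q=\deg R^A_Q-p,\qquad \deg R^X_Q=s+t-k(X)-1. \tag{2.6}$$

For lines $A,B$ of different colours put $r(A,B)=R^B_P(y_P)$ with $P\in A$. By (2.4) this does not depend on $P$, and $r(A^+,B^+)=r(A,B)$. For $P'\in B$, the reflection $Q\mapsto P+P'-Q$ exchanges $A$ and $B$. It matches each factor of $r(A,B)$ with minus the inverse of a factor of $r(B,A)$. Thus
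$$r(A,B)\,r(B,A)=(-1)^{\deg R^B_P}. \tag{2.7}$$

Finally, let $\Delta(n)$ be the sum of $q_1^iq_2^j$ over the pairs with $i,j\ge0$, $i+j<n$ and the pairs with $i,j<0$, $i+j\ge n$. With $\zeta=e^{\pi i/pN}$, define
$$v_X=\sum_\alpha e_\alpha\Delta(n_\alpha)\Big|_\Gamma,\qquad B_X=\prod_{\alpha\ne\beta}\mathrm{Eu}\Big(\big(e_\alpha e_\beta^{-1}\Delta(n_\beta-n_\alpha)^*\big)^\Gamma\Big),\qquad \nu_X=\frac{\zeta^{|v_X|}}{B_X}.$$

**Lemma 2.2.** *With $\theta=e^{-\pi ip(N-1)/2}$, we have*
$$\frac{\nu_X}{\nu_{X-\alpha}}=\frac{\theta}{\prod_{\beta\neq\alpha}r(X_\alpha,X_\beta)\,r(X_\alpha,X_\beta^+)} .$$

*Proof.* Fix $P\in X_\alpha$. The $(\alpha,\beta)$ factor of $B_X$ is $\prod(y_P-y_{P'})$. Here $P'=(s',t')$ runs over the points of colour $w_\beta$ such that either $P'<P$ and $s'+t'>\delta_\beta$, or $P'>P$ and $s'+t'\le\delta_\beta$.

This factor depends only on $\delta_\alpha-\delta_\beta$, so lowering $X_\alpha$ has the same effect as raising $X_\beta$. It therefore contributes $r(X_\alpha,X_\beta^+)$ to $B_X/B_{X-\alpha}$. The $(\beta,\alpha)$ factor contributes $r(X_\beta,X_\alpha)^{-1}$. By (2.6) and (2.7),
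$$B_X/B_{X-\alpha}=(-1)^{\delta_\alpha-k(X)}\prod_{\beta\ne\alpha}r(X_\alpha,X_\beta)\,r(X_\alpha,X_\beta^+).$$
Since $|v_X|=\frac12\sum n_\beta^2$, we also have $|v_X|-|v_{X-\alpha}|=pN\big(\delta_\alpha-k(X)-p(N-1)/2\big)$. The two signs cancel. ∎

### 2.3 Blowup Equation

Put $Z^{(1)}_X(d)=Z^L(d;A,\epsilon_1-\epsilon_2,pN\epsilon_2)$, where $A_s=a_\alpha+n_\alpha\epsilon_2$ if $w_\alpha$ lies in column $s$. Define $Z^{(2)}_X$ by exchanging $\epsilon_1$ with $\epsilon_2$ and columns with rows. Put
$$v(X,d,d')=v_X+\sum_sd_s\,\mathrm{col}_s+\sum_td'_t\,\mathrm{row}_t .\tag{2.8}$$

**Proposition 2.3.** *We have $S(v(X,d,d'))=\mathbf z_{k(X)}$. If $k\in\mathbb Z$ and $S(v)=\mathbf z_k$, then*
$$Z(v)=\sum_{k(X)=k,\ v(X,d,d')=v}\frac{Z^{(1)}_X(d)\,Z^{(2)}_X(d')}{B_X}. \tag{2.9}$$

*Proof.* Let $\pi$ be the blowup of $\mathbb P^2$ at the origin, with exceptional curve $C$. We use the following facts from [NY1, §§2–3] and [NY2].

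- The moduli spaces $M$ and $\widehat M$ of framed torsion-free sheaves on $\mathbb P^2$ and on the blowup, of rank $N$ with $c_1=0$ and $c_2=|v|$, are smooth.
- Both have projective $\mathbb T$-equivariant maps to the Uhlenbeck space $M_0$, which $\mathbb T$ contracts to its only fixed point. A sheaf $\mathcal E\in\widehat M$ goes to the bundle $\mathcal F=(\pi_*\mathcal E)^{\vee\vee}$ together with the cycle of $\mathcal Q=\mathcal F/\pi_*\mathcal E\oplus R^1\pi_*\mathcal E$. The map on $M$ is the same with $\pi$ omitted. Both maps are isomorphisms over the locus $\mathcal Q=0$, where $\mathcal E=\pi^*\mathcal F$.
- The fixed points of $\widehat M$ are the sheaves $\bigoplus e_\alpha I_\alpha(-n_\alpha C)$. Here $\sum n_\alpha=0$, and $I_\alpha$ is a monomial ideal given by one Young diagram in each of the two charts.
- The cotangent character at such a point is $\sum e_\alpha e_\beta^{-1}\Delta(n_\beta-n_\alpha)^*$ plus one copy of (2.1) for each chart. The first chart has coordinates $(q_1/q_2,q_2)$ and framing $e_\alpha q_2^{n_\alpha}$. The second has $q_1$ and $q_2$ exchanged.

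Let $V_1,V_2$ be the characters of the boxes in the two charts. Then $H^1(\mathcal E(-\ell_\infty))$ has character $V=\sum e_\alpha\Delta(n_\alpha)+V_1+V_2$.

*Step 1: the space on the blowup.* Put $\chi_j=\chi(C,\mathcal E|_C(j))$. Let $\widehat M(v)$ be the open and closed part of $\widehat M^\Gamma$ on which $H^1(\mathcal E(-\ell_\infty))=v$ and $\chi_{-1}=0$ in $R(\Gamma)$. It contains the pullbacks of the bundles in $M(v)$.

In equivariant K-theory, $\mathcal E-\pi^*R\pi_*\mathcal E$ is a multiple of $\mathcal O_C(-1)$. Restricting to $C$ shows that the coefficient is $\chi_{-1}$ times a unit. So on $\widehat M(v)$ the class of $\mathcal E$ is a pullback, and $\chi_0=S(v)$.

Every component of $\widehat M(v)$ contains a $\mathbb T$-fixed point. There $R\pi_*\mathcal E=W\mathcal O-V\mathcal O_0$, so the cotangent character restricts to $T(v)$ on $\Gamma$. Thus $\widehat M(v)$ has pure dimension $D(v)$.

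*Step 2: equality of volumes.* Take a point of $M(v)$ or $\widehat M(v)$ with $\mathcal Q\neq0$. Then $\mathcal F\in M(v')$, where $u=v-v'$ is the class of $H^0(\mathcal Q)$. Both $S=S(v)$ and $S'=S(v')$ are states. Averaging the two expressions in (2.2) gives
$$D(v)-D(v')=\tfrac12\sum_c(S_c+S'_c)(u_c+u_{c-(1,1)}),\tag{2.10}$$
where subscripts denote multiplicities of colours.

Suppose that, away from the origin, the cycle of $\mathcal Q$ consists of $j_0$ free orbits and $j_1$ orbits on the axes, counted with multiplicity. Such points of $M_0$ form a set of dimension at most $D(v')+2j_0+j_1$. A free orbit contributes the regular representation to $u$, and an orbit on an axis contributes a row or a column. So (2.10) is at least $2Nj_0+2j_1$, which exceeds $2j_0+j_1$ unless $j_0=j_1=0$.

In that remaining case (2.10) is still positive. Indeed, $\Pi u=S'-S$. If some $c$ lies in $S'$ and not in $S$, this forces $u_c+u_{c-(1,1)}\ge1$. If $S=S'$, then $u_{(s,t)}=g(s)+g'(t)$ with $g,g'$ of period $N$, and the sum of $u$ over any state is $|u|/pN>0$.

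Therefore the image of the locus $\mathcal Q\ne0$ has dimension less than $D(v)$. The fundamental classes of $M(v)$ and $\widehat M(v)$ both push forward to the class of the closure in $M_0$ of the bundles in $M(v)$. By localisation, $Z(v)$ is the equivariant volume of $\widehat M(v)$.

*Step 3: fixed points.* At a $\mathbb T$-fixed point,
$$\chi_j=\sum_\alpha e_\alpha\frac{q_1^{n_\alpha+j+1}-q_2^{n_\alpha+j+1}}{q_1-q_2}-q_2^j(1-q_2)V_1-q_1^j(1-q_1)V_2 .$$
We claim that $\chi_{-1}=0$ and $\chi_0=\mathbf z_k$ hold on $\Gamma$ exactly when

(i) each $e_\alpha q_2^{n_\alpha}$ has height $k$, and

(ii) in every diagram, each maximal string of boxes in the direction normal to $C$ has length divisible by $pN$.

To see that these are necessary, restrict to the scalars $q_1=q_2=q$. There $\chi_0-q\chi_{-1}=\sum e_\alpha q^{n_\alpha}$, which gives (i). As $\sum n_\alpha=0$, the equation $\chi_{-1}=0$ then reads $\sum(1-q^{\rm length})=0$, summed over the strings. This gives (ii).

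Conversely, (ii) makes the terms with $V_1,V_2$ vanish on $\Gamma$. By (i), both $\sum e_\alpha q_1^{n_\alpha}$ and $\sum e_\alpha q_2^{n_\alpha}$ equal $\mathbf z_k$, because their terms lie in distinct rows and distinct columns respectively. So $\chi_j$ has height $k+j$ and is killed by $q_1-q_2$. It is therefore a multiple of $\mathbf z_{k+j}$, and its dimension is $N(j+1)$. This proves the claim.

The vectors $(n_\alpha)$ satisfying (i) correspond to the lifts with $k(X)=k$, through $\delta_\alpha=k-n_\alpha$. Group the boxes into strings of length $pN$. Each string is a full column of colours in the first chart and a full row in the second. This gives (2.8).

By the last expression in (2.1), the first chart contributes $(1+q_2^{-1}+\dots+q_2^{1-pN})\overline T$, where $\overline T$ is the character (2.1) of the grouped diagrams in the coordinates $(q_1/q_2,q_2^{pN})$. The part invariant under scalars is $\overline T$, and $\Gamma$ modulo scalars is $\mathbb Z_N$. Summing over the diagrams gives $Z^{(1)}_X(d)$. The second chart is symmetric, and the remaining weights give $B_X$. ∎

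**Remark 2.4.** As a check, take $N=2$, $p=1$, $w_1=(0,0)$, $w_2=(1,1)$ and $v=\mathrm{col}_0+\mathrm{row}_0$. Put $b=a_1-a_2+\epsilon_1+\epsilon_2$. The sum (2.3) has two terms, and (2.9) becomes
$$\frac{b+2\epsilon_1+2\epsilon_2}{4\epsilon_1\epsilon_2\,b(b+2\epsilon_1)(b+2\epsilon_2)}=\frac1{4\epsilon_1\epsilon_2b^2}-\frac1{b^2(b+2\epsilon_1)(b+2\epsilon_2)} .$$
The terms on the right come from $n=(0,0)$ and $n=(2,-2)$.

## 3. Kernel Algebras

### 3.1 Review of Affine Vertex Operators

For irrational $\kappa$, let $\widehat{\mathfrak g}_\kappa$ be affine $\mathfrak{gl}_N$ with relations
$$[E_{ij,m},E_{kl,n}]=\delta_{jk}E_{il,m+n}-\delta_{il}E_{kj,m+n}+m\delta_{m+n,0}\big((\kappa-N)\delta_{il}\delta_{jk}+\delta_{ij}\delta_{kl}\big).$$
Its Sugawara field is $\frac1{2\kappa}\sum{:}E_{ij}E_{ji}{:}$. We put $J_{i+aN,\,j+bN}=E_{ij,b-a}$, so that $J_{s,t}$ is a raising operator when $t>s$. The symbol $\equiv$ means congruence modulo $N$, and $\mathbf 1_i$ denotes a unit vector.

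Let $\xi=(\xi_s)_{s\in\mathbb Z}$ satisfy $\xi_{s+N}=\xi_s-\kappa$, with $\xi_s-\xi_t\notin\mathbb Q+\kappa\mathbb Q$ for $s\not\equiv t$. Let $\mathbb M(\xi)$ be the Verma module with $E_{ii,0}|\xi\rangle=(\xi_i+i-1)|\xi\rangle$. It is irreducible. Its Shapovalov form is defined by $J_{s,t}^\dagger=J_{t,s}$ and $\langle\xi|\xi\rangle=1$.

We grade $\mathbb M(\xi)$ by $d\in\mathbb Z_{\geq0}^{\mathbb Z/N}$, giving $J_{t,s}$ the degree $\mathbf 1_s+\dots+\mathbf 1_{t-1}$ for $t>s$. By the Sugawara formula for $L_0$, the operator $\sum_{s=1}^N\sum_{t>s}J_{t,s}J_{s,t}$ acts in degree $d$ by
$$\Theta_\xi(d)=\sum_{s=1}^N\Big((\xi_s-\xi_{s+1})d_s-\tfrac12(d_s-d_{s-1})^2\Big). \tag{3.1}$$
This is nonzero for $d\neq0$.

Fix $m\in\mathbb Z$, and let $\eta$ be obtained from $\xi$ by adding $1$ to each $\xi_s$ with $s\equiv m$. There are unique operators $\Phi^m_s:\mathbb M(\xi)\to\mathbb M(\eta)$, $s\in\mathbb Z$, which raise $|d|=\sum d_r$ by $s-m$ and satisfy
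$$\Phi^m_m|\xi\rangle=|\eta\rangle,\qquad [J_{s,t},\Phi^m_r]=\begin{cases}\Phi^m_{r+s-t},&r\equiv t,\\0,&r\not\equiv t.\end{cases}$$
One has $\Phi^{m+N}_{s+N}=\Phi^m_s$. The fields
$$\Phi^m_i(z)=\sum_{s\equiv i}\Phi^m_s\,z^{\xi_m/\kappa+(s-i)/N},\qquad 1\le i\le N,$$
are primary of weight $N/2\kappa$. They obey the operator Knizhnik–Zamolodchikov (KZ) equation $\kappa\,\partial\Phi_i=\sum_j{:}E_{ij}\Phi_j{:}$. These facts are in [EFK, Lecture 3] for $\mathfrak{sl}_N$, and for $\mathfrak{gl}_N$ one multiplies by a Heisenberg vertex operator.

For $s=i-nN$, the KZ equation reads in modes
$$(\xi_m-n\kappa)\Phi_s=\sum_{r<s}J_{s,r}\Phi_r+\sum_{r>s}\Phi_rJ_{s,r}+\Phi_s(J_{i,i}-i+1).$$
On highest weight vectors this gives
$$(\eta_m-\eta_s)\langle\eta|\Phi^m_s=\sum_{r>s}\langle\eta|\Phi^m_rJ_{s,r},\qquad (\xi_m-\xi_s)\Phi^m_s|\xi\rangle=\sum_{r<s}J_{s,r}\Phi^m_r|\xi\rangle. \tag{3.2}$$

### 3.2 Highest Weight Modules

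Unprimed symbols now refer to $\widehat{\mathfrak g}_{\kappa_1}$ and primed symbols to $\widehat{\mathfrak g}_{\kappa_2}$. For a lift $X$ define
$$\xi_s(X)=\kappa_1y_P,\qquad \xi'_t(X)=-\kappa_2y_P\qquad\text{for }P=(s,t)\in X. \tag{3.3}$$
By (2.4) these sequences have the properties required above. Raising a line adds $1$ to the corresponding entries of both. Put
$$\mathcal M=\bigoplus_X\mathcal M_X,\qquad \mathcal M_X=\mathbb M(\xi(X))\otimes\mathbb M'(\xi'(X)),\qquad \mathcal M_k=\bigoplus_{k(X)=k}\mathcal M_X .$$
Let $|X\rangle$ be the highest weight vector of $\mathcal M_X$, and give $\mathcal M_k$ the parity of $k$.

Define fields $\Psi_{ij}(z)$ on $\mathcal M$ whose only components are the maps $\mathcal M_{X-\alpha}\to\mathcal M_X$ given by
$$c_\alpha(X)\,\Phi^m_i(z)\otimes\Phi'^{\,m'}_j(z),\qquad c_\alpha(X)=\operatorname*{Res}_{y=y_P}R^X_P=\prod_{\beta\ne\alpha}r(X_\alpha,X_\beta),$$
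where $P=(m,m')$ is any point of $X_\alpha$. The exponents $y_P-h_1$ and $-y_P-h_2$ of the two factors add up to $-p$. Hence
$$\Psi_{ij}(z)=\sum_{Q}\Psi_Q\,z^{(s+t-i-j)/N-p},\qquad \Psi_Q\big|_{X-\alpha\to X}=c_\alpha(X)\sum_{(m,m')\in X_\alpha}\Phi^m_s\otimes\Phi'^{\,m'}_t. \tag{3.4}$$
Here $Q=(s,t)\equiv(i,j)$ is taken modulo $(N,-N)$. The second sum is finite on each vector.

Equip $\mathcal M$ with the bilinear form for which the summands are orthogonal, and which on $\mathcal M_X$ is $\nu_X$ times the product of the Shapovalov forms. Put
$$\Psi^*_{ij}(z)=z^{-pN}\Psi_{ij}(1/z)^\dagger .$$
By Lemma 2.2, the component $\mathcal M_X\to\mathcal M_{X-\alpha}$ of $\Psi_Q^\dagger$ is
$$c^*_\alpha(X)\sum_{(m,m')\in X_\alpha}(\Phi^{m}_s)^\dagger\otimes(\Phi'^{\,m'}_t)^\dagger,\qquad c_\alpha^*(X)=\frac\theta{\prod_{\beta\ne\alpha}r(X_\alpha,X_\beta^+)}. \tag{3.5}$$
Both $\Psi$ and $\Psi^*$ are primary of weight $pN/2$ and have parity $p$.

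**Proposition 3.1.** *The supercommutators of these fields satisfy*
$$(z_1-z_2)^p[\Psi(z_1),\Psi(z_2)]=(z_1-z_2)^p[\Psi^*(z_1),\Psi^*(z_2)]=(z_1-z_2)^{pN}[\Psi(z_1),\Psi^*(z_2)]=0$$
*for all components. The exponent $pN$ cannot be lowered.*

The proof is a residue computation, given in Appendix A.

### 3.3 Identification of the Algebra

Mutually local fields on a superspace generate a vertex superalgebra, for which that space is a faithful module [Li]. Let $\mathcal A$ be generated in this way by $\Psi$, $\Psi^*$ and the two sets of currents. The sum of the Sugawara fields is a conformal vector of $\mathcal A$.

**Proposition 3.2.** *The $\mathcal A$-module $\mathcal M$ is irreducible. The algebra $\mathcal A$ is simple and has the decomposition (1.2). It is the only simple conformal extension with this decomposition in which the summand $\mu$ has parity $p\sum\mu_i$. In particular it does not depend on the $a_\alpha$ or the $w_\alpha$.*

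*Proof.* The summands $\mathcal M_X$ are irreducible and pairwise non-isomorphic over the currents. The fields $\Psi,\Psi^*$ connect neighbouring summands. So $\mathcal M$ is irreducible and its endomorphisms are scalars.

We use three standard facts at irrational level [KL, EFK], for one factor at a time. Weyl modules are irreducible, and a positively graded module whose graded pieces are finite-dimensional $GL_N$-modules is a direct sum of them. Primary fields between Weyl modules correspond to $GL_N$-maps between the top spaces. Products of such fields solve the KZ equations.

*Step 1: the summands.* Consider the subspace of $\mathcal A$ obtained from the vacuum by currents and at most $r$ modes of $\Psi,\Psi^*$. By locality, its conformal weights are bounded below and have finite multiplicities. So $\mathcal A$ is a direct sum of modules $\mathbb V_{\kappa_1}(\mu)\otimes\mathbb V_{\kappa_2}(\mu')$.

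Such a summand has lowest conformal weight $h_1C(\mu)+h_2C(\mu')$, where $C(\mu)=\frac12\sum\mu_i(\mu_i+N+1-2i)$. This must be rational, so $C(\mu)=C(\mu')$. The field $\Psi$ sends type $(\mu,\mu)$ to types $(\mu+\mathbf 1_i,\mu+\mathbf 1_j)$. Equality of $C$ gives $\mu_i-i=\mu_j-j$, that is, $i=j$. The same applies to $\Psi^*$. By induction only types $(\mu,\mu)$ occur. Call their multiplicity spaces $H_\mu$.

*Step 2: the leading pole.* An element of $H_0$ is killed by $L_{-1}$. It is thus a constant field, so it commutes with $\mathcal A$ and is a scalar. As $C(\mu)>0$ for $\mu\ne0$, the weight zero part of $\mathcal A$ is spanned by the vacuum. By Proposition 3.1, the coefficient of $(z-w)^{-pN}$ in $\Psi^*_{ij}(z)\Psi_{kl}(w)$ is a nonzero multiple of $\delta_{ik}\delta_{jl}$.

*Step 3: the multiplicities.* The fields $\Psi,\Psi^*$ induce maps $\psi_i:H_\mu\to H_{\mu+\mathbf 1_i}$ and $\psi^*_i:H_{\mu+\mathbf 1_i}\to H_\mu$. Suppose $H_\mu\ne0$. The matrix element of $\Psi^*(1)\Psi(w)$ on the top space of type $\mu$ is a rational function of $w$. It equals
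$$\sum_i\psi_i^*\psi_i\cdot f_i(w)\otimes f'_i(w),$$
where $i$ runs over the indices with $\mu+\mathbf 1_i$ dominant. The $f_i$ and $f_i'$ are bases of the KZ local systems $\mathcal L,\mathcal L'$ on $\mathbb P^1\setminus\{0,1,\infty\}$ for $\kappa_1,\kappa_2$.

These systems are irreducible, by the argument of [BH]. The residue at $1$ has rank one and eigenvalue $-N/\kappa$, so the monodromy there is a pseudo-reflection. If there were a proper subsystem, this monodromy would be trivial on it or on the quotient. The monodromy at $0$ would then share an eigenvalue with the inverse monodromy at $\infty$. The corresponding exponents are $(\mu_i-i+1)/\kappa$ with $\mu+\mathbf 1_i$ dominant, and $(\mu_j-j)/\kappa$ with $\mu-\mathbf 1_j$ dominant. They agree modulo $\mathbb Z$ only if $j=i-1$ and $\mu_{i-1}=\mu_i$, which is excluded.

By Schur's lemma, the single-valued sections of $\mathcal L\otimes\mathcal L'$ span at most one dimension, and a nonzero one is nondegenerate. So $\psi_i^*\psi_i=b_iB$ for one operator $B$ and nonzero numbers $b_i$. Step 2 shows that $B$ is a nonzero scalar. The same argument applies to $\psi_j\psi_j^*$. Hence all $\psi_i,\psi_i^*$ are isomorphisms and $\dim H_\mu=1$. This proves (1.2). An ideal is a sum of summands, so $\mathcal A$ is simple.

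*Step 4: uniqueness.* The conclusion of Step 2 holds in any simple extension as in the statement, since otherwise the ideal generated by $\Psi$ would miss the vacuum. Normalise the leading coefficient to $1$. Step 3 then determines every $\psi_i^*\psi_i$.

Between the types $\mu+\mathbf 1_j$ and $\mu+\mathbf 1_i$, with $i\neq j$, the KZ system for $\Psi,\Psi^*$ has rank one. So locality determines $\psi_i\psi_j^*/\psi_j^*\psi_i$, and hence the ratio $\psi_i\psi_j/\psi_j\psi_i$ around each square of dominant weights. Two increasing paths with the same ends differ by such squares, and any two dominant weights have a common upper bound. Thus the maps $\psi_i,\psi_i^*$ are determined up to the choice of bases in the $H_\mu$. Together with the currents they determine the vertex superalgebra. ∎

**Remark 3.3.** Although we defined the form using $B_X$, it is intrinsic. The fields $\Psi^*$ are, up to scale, the only primary multiplet of their type in $\mathcal A$. Suppose a form on $\mathcal M$ is contravariant for the currents and makes the adjoint of $\Psi$ a field of $\mathcal A$. Then on each $\mathcal M_k$ it equals ours up to a single constant.

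## 4. Gaiotto Vectors and the Nekrasov Partition Function

### 4.1 Gaiotto Vectors

We complete $\mathcal M_k$ by taking the direct product over lifts and degrees.

**Definition 4.1.** A *Gaiotto vector* is a family $G=(G_k)_{k\in K}$, with $G_k$ in the completion of $\mathcal M_k$, such that
$$J_{s,t}G_k=\kappa_1\delta_{t,s+1}G_k,\qquad J'_{s,t}G_k=-\kappa_2\delta_{t,s+1}G_k\qquad(t>s), \tag{4.1}$$
$$\Psi_{(s,t)}G_{k-p}=\delta_{s+t,k}\,G_k\qquad(s+t\le k). \tag{4.2}$$

By irreducibility, the completion of $\mathbb M(\xi)$ contains a unique vector $\omega_\xi=|\xi\rangle+\cdots$ satisfying the first equation of (4.1). We define $\omega'_{\xi'}$ in the same way using the second.

**Proposition 4.2.** *The Gaiotto vectors are exactly the multiples of*
$$G_k=\sum_{k(X)=k}\omega_{\xi(X)}\otimes\omega'_{\xi'(X)}. \tag{4.3}$$

*Proof.* Condition (4.1) says that $G=\sum_X g_X\,\omega_{\xi(X)}\otimes\omega'_{\xi'(X)}$ for some numbers $g_X$.

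Put $f_s=\langle\eta|\Phi^m_s\omega_\xi\rangle$. Then $f_m=1$ and $f_s=0$ for $s>m$. By (3.2), $(\eta_m-\eta_s)f_s=\kappa_1f_{s+1}$. Define $f'_t$ similarly. For $P=(m,m')\in X_\alpha$ with $P\ge Q=(s,t)$, formula (3.3) and the step rule give $f_sf'_t=(R^X_Q/R^X_P)(y_P)$. By (3.4), the coefficient of $|X\rangle$ in $\Psi_QG$ is therefore
$$\sum_\alpha g_{X-\alpha}\sum_{P\in X_\alpha,\,P\ge Q}\operatorname*{Res}_{y=y_P}R^X_Q(y). \tag{4.4}$$

*Existence.* Take $g_X=1$. Then (4.4) is the sum of all residues of $R^X_Q$. By (2.6) it equals $\delta_{s+t,k(X)}$ when $s+t\le k(X)$. So the vectors
$$\Psi_{(s,t)}G_{k-p}-\delta_{s+t,k}G_k,\qquad s+t\le k,$$
are orthogonal to every $|X\rangle$. Their span is stable under the raising operators, because commuting with a raising operator lowers $s+t$. Hence they are orthogonal to all of $\mathcal M$, and they vanish.

*Uniqueness.* Fix $X$. Choose $Q_0=(-n,-n)$ with $n$ so large that $R^X_{Q_0}$ has no zeros and has poles from every line. Let $L$ be the number of poles. Follow an increasing lattice path from $Q_0$ to a point with $s+t=k(X)-1$. Along it, $R^X_Q/R^X_{Q_0}$ runs through polynomials of degrees $0,1,\dots,L-2$.

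By the Vandermonde determinant, the vanishing of (4.4) along this path determines the coefficients of the $L$ residues up to one common factor. So $g_{X-\alpha}$ does not depend on $\alpha$. The equation with $s+t=k(X)$ then gives $g_{X-\alpha}=g_X$. Thus $g$ is constant. ∎

### 4.2 One Defect

The next lemma is Braverman's theorem [Br]. To fix the normalisation we include a proof, which follows Nekrasov's Dyson–Schwinger argument [Ne]. Write $\omega[d]$ for the component of degree $d$.

**Lemma 4.3.** *We have $Z^{(1)}_X(d)=(-1)^{|d|}\langle\omega_{\xi(X)}[d],\omega_{\xi(X)}[d]\rangle$. The same holds for $Z^{(2)}_X$ and $\omega'_{\xi'(X)}$.*

*Proof.* Work with $Z^L(d;A,\epsilon_n,\epsilon_t)$ and put $\epsilon=\epsilon_n+\epsilon_t$. Let $Y^\lambda_s(z)=\prod(z-x)$, where $x$ runs over the weights of colour $s$ in $S(V_\lambda)$, with multiplicities. This rational function has degree one. Its zeros are the weights of the addable boxes of colour $s$. The poles of $Y^\lambda_{s+1}(z+\epsilon)$ are the weights of the removable boxes of colour $s$.

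By (2.2), adding a box of colour $s$ and weight $x$ multiplies the Euler class by
$$(Y_s^{\lambda})'(x)\cdot\operatorname*{Res}_{z=x}Y^{\lambda+\square}_{s+1}(z+\epsilon).$$
Let $\langle\cdot\rangle_d$ denote insertion into the sum $Z^L(d)$. It follows that $\langle Y_{s+1}(z+\epsilon)\rangle_d-\langle Y_s(z)^{-1}\rangle_{d-\mathbf 1_s}$ has no poles. Its coefficient of $z^{-1}$ gives
$$\big\langle\tfrac12(\sigma_{1,s+1}^2-\sigma_{2,s+1})\big\rangle_d=Z^L(d-\mathbf 1_s),$$
where $\sigma_{j,s}$ is the $j$-th power sum of the weights defining $Y_s$.

From (2.1), $\sigma_{1,s}=A_s+\epsilon_t(d_s-d_{s-1})$ and $\sum_s\sigma_{2,s}=\sum_sA_s^2-2\epsilon_n\epsilon_t|d|$. Summing over $s$ yields
$$-\epsilon_t^2\,\Theta_\xi(d)\,Z^L(d)=\sum_sZ^L(d-\mathbf 1_s),\qquad \xi_s=-(A_s-s\epsilon_n)/\epsilon_t .$$
For $Z^{(1)}_X$ we have $\epsilon_t=-1/\kappa_1$, and this $\xi$ differs from $\xi(X)$ by a constant. On the other hand, (3.1) and (4.1) give
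$$\Theta_\xi(d)\,\langle\omega[d],\omega[d]\rangle=\kappa_1^2\sum_s\langle\omega[d-\mathbf 1_s],\omega[d-\mathbf 1_s]\rangle .$$
Both recursions start from $1$, so the claim follows. The second chart is the same, with $\epsilon_t=1/\kappa_2$. ∎

### 4.3 The AGT Correspondence

We give the vectors of degree $(d,d')$ in $\mathcal M_X$ the degree $v(X,d,d')\in R(\Gamma)$ of (2.8). Let $G_k[v]$ be the component of degree $v$ of the vector (4.3), and set $G_k=0$ for $k\notin K$.

**Theorem 4.4.** *Let $N\ge2$ and $p\ge1$. Let $\{w_\alpha\}$ be any state, and let $G$ be the Gaiotto vector (4.3) of the module $\mathcal M$ over the kernel algebra (1.2). For every $k\in\mathbb Z$ and every $v$ with $S(v)=\mathbf z_k$,*
$$Z(v)=\zeta^{-|v|}\,\big\langle G_k[v],G_k[v]\big\rangle .$$
*Equivalently, with one counting variable $\mathfrak q_c$ for each colour,*
$$\sum_{S(v)=\mathbf z_k}Z(v)\,\mathfrak q^{v}=\big\langle G_k,\ (\zeta^{-1}\mathfrak q)^{\deg}\,G_k\big\rangle .$$

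*Proof.* By Proposition 4.2 and Lemma 4.3,
$$\langle G_k[v],G_k[v]\rangle=\sum_{k(X)=k,\ v(X,d,d')=v}\zeta^{|v_X|}(-1)^{|d|+|d'|}\,\frac{Z^{(1)}_X(d)\,Z^{(2)}_X(d')}{B_X}.$$
Since $|v|=|v_X|+pN(|d|+|d'|)$, the prefactor is $\zeta^{|v|}$ in every term. Proposition 2.3 identifies the remaining sum with $Z(v)$, and shows that no other degrees occur in $\mathcal M_k$. ∎

By Proposition 4.2 and Remark 3.3, the module structure determines the right-hand side up to one constant for each $k$. If the holonomy at infinity is itself $\mathbf z_k$, that constant is fixed by $Z(0)=1$.

**Remark 4.5.** For $N=2$ and $p=1$ the only states are $\mathbf z_0$ and $\mathbf z_1$. The theorem then covers every moduli space $M(v)$ on $\mathbb C^2/(\mathbb Z_2\times\mathbb Z_2)$ that contains a vector bundle. Creutzig and Gaiotto [CG, §9] decompose the simple affine vertex superalgebra of $D(2,1;\alpha)$ at level one, for generic $\alpha$. After tensoring with a free boson, their decomposition is (1.2). By the uniqueness in Proposition 3.2, this tensor product is the AGT dual of the theory.

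## 5. Conclusion

Two crossing monodromy defects give two affine algebras, and the crossing extends their product to the quantum Langlands kernel. Under this correspondence, fluxes through the exceptional curve label the Verma summands of one irreducible module. The blowup factors become inverse norms of highest weight vectors.

Several questions remain open. The non-transverse sectors should correspond to Schubert conditions on the pair of flags, and one would like to find the operators on $\mathcal M$ that impose them. For a general cyclic quotient singularity the exceptional curve is replaced by a chain. We expect the dual algebra to be the corresponding chain of affine algebras and $\mathcal W$-algebras from [CG]. It would also be interesting to add matter, and to write (4.1) and (4.2) as a super Airy structure in the manner of [O].

## Appendix A. Computational Details

We prove Proposition 3.1. The coefficients of each expression there span a space of operators stable under commutators with the currents. It is therefore enough to check matrix elements between highest weight vectors. The relation for $\Psi^*\Psi^*$ is the adjoint of that for $\Psi\Psi$. In a single tensor factor, $\langle\cdots\rangle$ denotes the coefficient of the target highest weight vector in the image of the source one.

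### A.1 A Common Recursion

Fix a set $I\subset\{1,\dots,N\}$ and a sign $\sigma$. Let $A=\bigcup_{\alpha\in I}X_\alpha$. Let $Y$ be obtained from $A$ by lowering all its lines if $\sigma=1$, and by raising them if $\sigma=-1$. Take $P=(m,m')\in A$ and put $x_s=\xi_m(X)-\xi_s(X)$.

Let the indices $r,s$ run over the first coordinates of points of $A$. The recursion
$$F_m=1,\qquad F_s=0\ \ (s>m),\qquad x_sF_s=\sigma\sum_{r>s}F_r \tag{A.1}$$
has partial sums $\sum_{r\ge s}F_r=\prod_{s\le r<m}(x_r+\sigma)/x_r$ for $s\le m$. So
$$F_s=\frac{\sigma}{x_s+\sigma}\prod_{s\le r<m}\frac{x_r+\sigma}{x_r}.$$
Let $F'_t$ solve the same recursion for $\xi'$ and the second coordinates.

Now $x_r=\kappa_1(y_P-y_{P'})$, where $P'\in A$ has first coordinate $r$. By (2.4), $x_r+\sigma$ is the same expression with $P'\in Y$. The same holds in the second factor, with $-\kappa_2$ in place of $\kappa_1$. For $Q=(s,t)\le P$, the step rule therefore gives
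$$F_sF'_t=-h_1h_2\,\frac{R^Y_P(y_P)}{\operatorname{Res}_{y_P}R^A_P}\ \operatorname*{Res}_{y_P}U_Q, \tag{A.2}$$
where
$$U_Q=\frac{R^A_Q}{R^Y_{Q+(1,1)}}=\frac{\prod_{P\in A,\,P<Q}(y-y_P)\,\prod_{P\in Y,\,P>Q}(y-y_P)}{\prod_{P\in A,\,P\ge Q}(y-y_P)\,\prod_{P\in Y,\,P\le Q}(y-y_P)}. \tag{A.3}$$

### A.2 The Product $\Psi\Psi$

Consider the matrix element from $|X-\alpha-\beta\rangle$ to $|X\rangle$.

*The case $\alpha=\beta$.* The only nonzero coefficients in one factor are $b_n=\langle\Phi^m_{m-nN}\Phi^m_{m+nN}\rangle$. By (3.2), $-\kappa nb_n=\sum_{j<n}b_j$, so $\sum b_nx^n=(1-x)^{1/\kappa}$. Multiplying the two factors gives a constant times $(z_1-z_2)^p(z_1z_2)^e$ for an integer $e$. The supercommutator vanishes.

*The case $\alpha\ne\beta$.* Let $m,l$ be first coordinates of points of $X_\alpha,X_\beta$. For weight reasons, the only nonzero coefficients are $C_s=\langle\Phi^m_s\Phi^l_{m+l-s}\rangle$ with $s\equiv m$ or $s\equiv l$. By (3.2),
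$$x_sC_s=\sum_{r>s,\ r\not\equiv s}C_r.$$
Multiplying the two-point function by $(1-z_2/z_1)^{1/\kappa}$ replaces $C_s$ by $F_s=\sum_nb_nC_{s+nN}$. Since $x_s=x_{s+nN}-n\kappa$, the recursion for $b_n$ supplies the missing terms with $r\equiv s$. So $F_s$ satisfies (A.1) with $I=\{\alpha,\beta\}$ and $\sigma=1$.

The two factors together are multiplied by $(1-z_2/z_1)^p$. The term in which $X_\alpha$ is raised last carries the constant $c_\alpha(X)c_\beta(X-\alpha)$. Its product with the prefactor in (A.2) is
$$-h_1h_2\prod_{j=1}^{p-1}(h_1-j)\cdot r(X_\alpha,X_\beta^-)\,r(X_\beta,X_\alpha^-)\prod_{\gamma\ne\alpha,\beta}r(X_\alpha,X_\gamma)\,r(X_\beta,X_\gamma).$$
This is symmetric in $\alpha$ and $\beta$.

Fix $P_\alpha\in X_\alpha$ and $P_\beta\in X_\beta$. Adding the two orders, the coefficient in $(1-z_2/z_1)^p\Psi(z_1)\Psi(z_2)$ with mode labels $Q$ and $P_\alpha+P_\beta-Q$ is a constant times
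$$\Sigma(Q)=\sum_{P\in A,\ P\ge Q}\operatorname*{Res}_{y_P}U_Q .$$

Put $\iota Q=P_\alpha+P_\beta-(0,pN)-Q$. This reflection exchanges $A$ and $Y$, and sends $y_P$ to $b-y_P$ for a constant $b$. The function $U_Q$ has the even degree $-2p-2$, so (A.3) gives $U_{\iota Q}(b-y)=U_Q(y)$. Thus $\Sigma(\iota Q)$ is minus the sum of the residues of $U_Q$ at the points of $Y$. All the residues add up to zero, so $\Sigma(\iota Q)=\Sigma(Q)$.

Multiplication by $z_1^p$ shifts the first mode label by $(0,pN)$. The last identity therefore says that the matrix element of $(z_1-z_2)^p\Psi_{ij}(z_1)\Psi_{kl}(z_2)$ is symmetric under $(z_1,i,j)\leftrightarrow(z_2,k,l)$. This is the required relation.

### A.3 The Product $\Psi\Psi^*$

*From $|X\rangle$ to $|X+\alpha-\beta\rangle$, with $\alpha\ne\beta$.* For $m\not\equiv l$, weights and (3.2) give
$$\langle\Phi^m_s(\Phi^l_r)^\dagger\rangle=\langle(\Phi^l_r)^\dagger\Phi^m_s\rangle=\delta_{s,m}\delta_{r,l}.$$
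So both orders give the same monomial. Their constants have ratio
$$\frac{c_\alpha(X+\alpha-\beta)\,c^*_\beta(X)}{c_\alpha(X+\alpha)\,c_\beta^*(X+\alpha)}=\frac{r(X_\alpha^+,X_\beta^-)\,r(X_\beta^-,X_\alpha^+)}{r(X_\alpha^+,X_\beta)\,r(X_\beta,X_\alpha^+)}=(-1)^p,$$
by (2.6) and (2.7). The supercommutator vanishes.

*From $|X\rangle$ to itself.* Only $\Psi_Q\Psi_Q^\dagger$ and $\Psi_Q^\dagger\Psi_Q$ contribute. By (3.2), $F_s=\langle\Phi^m_s(\Phi^m_s)^\dagger\rangle$ satisfies (A.1) with $A=X$, $\sigma=-1$ and $Y=X^+$. By (3.5) and (A.2), the coefficient of $|X\rangle$ in $\Psi_Q\Psi_Q^\dagger|X\rangle$ is
$$g\sum_{P\in X,\ P\ge Q}\operatorname*{Res}_{y_P}U_Q,\qquad g=\frac{-\theta h_1h_2}{\prod_{j=0}^p(j-h_1)} .$$

For the other order, take $P=(m,m')\in X_\alpha^+$ and put $\overline F_s=\langle(\Phi^m_s)^\dagger\Phi^m_s\rangle$. This vanishes for $s<m$. The second equation of (3.2) gives $x_s\overline F_s=\sum_{r<s}\overline F_r$, so
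$$\overline F_s=\frac1{x_s+1}\prod_{m<r\le s}\frac{x_r+1}{x_r}.$$
Now $x_r$ is expressed through the points of $X^+$, and $x_r+1$ through those of $X$. For $P\le Q$ the step rule gives
$$\overline F_s\overline F{}'_t=\frac{-h_1h_2}{\prod_{j=0}^p(h_1-j)}\prod_{\beta\ne\alpha}\frac{r(X_\alpha^+,X_\beta^+)}{r(X_\alpha^+,X_\beta)}\ \operatorname*{Res}_{y_P}U_Q .$$
Multiplying by $c_\alpha(X+\alpha)c^*_\alpha(X+\alpha)$ leaves $(-1)^{p+1}g\operatorname{Res}_{y_P}U_Q$. Hence the matrix element of $\Psi_Q\Psi_Q^\dagger-(-1)^p\Psi_Q^\dagger\Psi_Q$ is $g$ times the sum of all residues of $U_Q$.

It remains to see how this sum depends on the mode. Put $Q_n=Q+(0,nN)$. By (2.6), the expansion at infinity has the form
$$U_{Q_n}(y)=y^{pN-2}\exp\Big(-\sum_{j\ge1}\frac{\pi_j(n)}{j\,y^j}\Big),$$
where $\pi_j(n)$ is the $j$-th power sum of the zeros minus that of the poles.

By the step rule and (2.4), $U_{Q_{n+1}}/U_{Q_n}$ is a fixed rational function of $y-n$. It has $N$ zeros and $N$ poles, and the sum of the zeros minus the sum of the poles is $Nh_2-1$. So $\pi_j(n)$ is a polynomial in $n$ with leading term $(Nh_2-1)n^j$. The coefficient of $y^{-1}$ in $U_{Q_n}$ is therefore a polynomial in $n$ with leading term
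$$\binom{Nh_2-1}{pN-1}(-n)^{pN-1}.$$
This term is nonzero because $h_2$ is irrational.

A series $\sum_{n\in\mathbb Z}f(n)(z_1/z_2)^n$, with $f$ a polynomial of degree $pN-1$, is killed by $(z_1-z_2)^{pN}$ and by no lower power. This proves Proposition 3.1. ∎
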